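\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,booktabs}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{EXPONENTIAL NETWORKS REVISITED: CONSTRAINED EFFICIENCY FROM TWO CUTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Donaldson, Piacentino, and Yu (2026) show that a steep enough ``exponential network'' of dilutable interbank debt, once scaled up, liquidates no more banks than a planner would. This note gives a short, self-contained proof. It adds up net payments over two sets of banks: those that survive and those above the widest gap in recovery rates. It needs no paths, no induction, and no separate treatment of small shocks, and it yields an explicit scale of debt that suffices in every state. The resulting inequality also determines exactly how fast debts must decay to guarantee efficiency.
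\end{abstract}

\section{Introduction}

Networks of interbank debt are best known for spreading distress (\citealp{AG}; \citealp{EN}; \citealp{AOT}). But debt that can be diluted also lets a borrower in trouble raise new funds (\citealp{SJ}; \citealp{Diamond}), so offsetting long-term debts can insure the banks that hold them \citep{Netting}. The main theorem of \citet*{DPY}, hereinafter DPY, says that this insurance can be as good as any a planner could arrange. Suppose banks rank their creditors in the same order, and each bank's debts fall off fast enough down the ranking. Then, once all debts are large, the network liquidates the smallest feasible number of banks (their Proposition~6).

DPY's proof, the only one I know of, solves the planner's problem and then passes through four intermediate results. The hardest, their Lemma~7, says that if debts are high and some bank is liquidated, every healthy bank hands over all of its liquidity. To prove it, they establish strong connectedness by contracting components, choose a directed path from a healthy bank to a liquidated one, and carry a lower bound on payments along it by induction, using two recursively defined sequences of constants. Their Corollary~1 then handles the states in which every bank can be saved. For the other states, their Lemma~8 compares receipts bank by bank and their Lemma~9 adds up the comparisons. How much of this is needed?

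This note shows that one accounting identity, used twice, can replace all four results (Proposition~\ref{p:main}). The identity says that the net payments of a group of banks add up to the net flow out of the group. Applied to the surviving banks, it is the planner's budget constraint. Applied to the banks above the widest gap in recovery rates, it shows in one line that the constraint binds whenever a bank is liquidated. A geometric sum finishes the proof.

The shorter argument also gives more. It replaces ``sufficiently large'' debts with a closed-form bound. It contains DPY's approximate efficiency result (Corollary~\ref{c:approx}). And it relaxes their condition on the rate of decay to one that cannot be relaxed further (Proposition~\ref{p:sharp}). The relaxed condition covers their three-bank example, which their own condition does not.

The model, the theorem, and the economic reasoning are DPY's: High debt extracts the available liquidity, and geometric decay limits how much of it is wasted. So are the solution of the planner's problem and the use of a geometric series against the planner's budget. What is new is the cut at the gap in recovery rates, which removes their path argument, and the reduction of the remaining steps to a single inequality.

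That cut has antecedents too. \citet{AOT} and DPY sum payments across cuts for other purposes,\footnote{See, e.g., DPY's proofs of their Lemma~3, Lemma~5, and Proposition~5. Those cuts are fixed by the network, whereas the ones here are selected by the equilibrium.} and sorting vertices by a potential to bound its drop across each level set is a standard device for electrical networks (e.g., \citealp{BK}; \citealp{AALO}). Here the recovery rate plays the part of the voltage. \citet{MCF} give a general theory of the clearing equations, including a characterization of uniqueness, but none of it is needed below.

Section~\ref{s:model} sets out the model. Section~\ref{s:exp} states the theorem and explains the proof. Section~\ref{s:ext} contains two extensions, and Section~\ref{s:conclusion} is the conclusion. Proofs and a list of notations are in the Appendix.

\section{Model}\label{s:model}

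The setting is DPY's. There are $N\geq2$ banks, $\mathrm{B}_1,\ldots,\mathrm{B}_N$. Each has a long-term asset worth $y$, of which it can pledge $\theta y>0$. A state $\bm\sigma\in\{0,1\}^N$ records which banks are hit by a liquidity shock of size $\ell>\theta y$. Write $S:=\sum_i\sigma_i$ for the number of shocked banks and $D:=\ell-\theta y$ for the deficit of each.

A network is a matrix $\mathbf F$ of debts $F_{i\to j}\geq0$, owed by B$_i$ to B$_j$, with $F_{i\to i}=0$. B$_i$ owes $F_{i\rightrightarrows}:=\sum_jF_{i\to j}$ in total and is owed $F_{i\leftleftarrows}:=\sum_jF_{j\to i}$. As in DPY, net positions are zero: $F_{i\rightrightarrows}=F_{i\leftleftarrows}$ for all $i$. The object of study is the scaled network $\alpha\mathbf F$, for $\alpha>0$. Repayments are denoted by $R_{i\to j}$, with totals $R_{i\rightrightarrows}$ and $R_{i\leftleftarrows}$ defined in the same way.

\begin{definition}[Payment equilibrium]\label{d:eq}
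A \emph{payment equilibrium} of $\alpha\mathbf F$ in state $\bm\sigma$ consists of repayments $R_{i\to j}=r_i\,\alpha F_{i\to j}$, with \emph{recovery rates} $r_i\in[0,1]$, such that for all $i$
\begin{equation}\label{e:eq}
R_{i\rightrightarrows}=\max\Big\{0,\ \min\big\{\theta y-\ell\sigma_i+R_{i\leftleftarrows},\ \alpha F_{i\rightrightarrows}\big\}\Big\}.
\end{equation}
B$_i$ is \emph{liquidated} if $\theta y-\ell\sigma_i+R_{i\leftleftarrows}<0$ and \emph{survives} otherwise.
\end{definition}

\noindent In words, a bank meets its shock first, diluting its creditors if it must, and pays them pro rata out of what remains.\footnote{An equilibrium exists by Brouwer's theorem, since the right-hand side of \eqref{e:eq} defines a continuous map of $\prod_i[0,\alpha F_{i\rightrightarrows}]$ into itself. The results below apply to every equilibrium.} The set of liquidated banks is denoted by $\mathscr L$ and its size by $L$.

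For a set $\mathscr B$ of banks, let $F(\mathscr B):=\sum_{i\in\mathscr B}\sum_{j\notin\mathscr B}F_{i\to j}$ be what it owes to the rest. Summing the zero net positions over $\mathscr B$ gives
\begin{equation}\label{e:balance}
F(\mathscr B)=F(\mathscr B^c).
\end{equation}

\begin{definition}[Connectedness]\label{d:conn}
A network is \emph{connected} if, for every non-empty proper subset $\mathscr B$, some debt between $\mathscr B$ and $\mathscr B^c$, in either direction, is positive. Its \emph{minimum cut} $\kappa$ is the least value of $F(\mathscr B)$ over such subsets.
\end{definition}

\noindent By \eqref{e:balance}, a connected network has $\kappa>0$.

\section{Efficiency of Exponential Networks}\label{s:exp}

This section recalls DPY's benchmark and their class of networks, and then states the theorem.

\begin{definition}[Constrained efficiency]\label{d:planner}
In state $\bm\sigma$, the \emph{planner} chooses transfers $t_i\geq\min\{\ell\sigma_i-\theta y,0\}$, with $\sum_it_i\leq0$, to minimize the number of banks with $\theta y-\ell\sigma_i+t_i<0$. A network is \emph{constrained efficient} in that state if none of its payment equilibria liquidates more banks than this minimum.
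\end{definition}

\noindent In words, the planner may take $\theta y$ from each healthy bank and must spend $D$ on each rescue. If it gives up on $L$ shocked banks, the liquidity it has left over is
\begin{equation}\label{e:W}
W(L):=(N-S)\theta y-(S-L)D=N\theta y-S\ell+LD.
\end{equation}
This is strictly increasing in $L$. The least non-negative integer at which it is non-negative is
\[
L^*:=\max\left\{0,\ \left\lceil\frac{S\ell-N\theta y}{\ell-\theta y}\right\rceil\right\}.
\]

\begin{lemma}[Planner's solution]\label{l:planner}
The planner's minimum is $L^*$.
\end{lemma}

\noindent This is the content of DPY's Lemma~6. Their short argument is included in the Appendix for completeness.

\begin{definition}[Exponential networks]\label{d:exp}
A connected network is \emph{exponential} with base $s\in(0,1)$ if
\begin{enumerate}
\item[(i)] banks can be ranked so that $F_{i\to k}\geq F_{i\to j}$ whenever B$_k$ outranks B$_j$ and $i\notin\{j,k\}$, and
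\item[(ii)] when any bank's $N-1$ debts are listed from largest to smallest, each is at most $s$ times the one before.
\end{enumerate}
\end{definition}

\noindent In words, banks agree on which creditors come first, and what they owe shrinks geometrically. Every network that is exponential in DPY's sense satisfies this definition.\footnote{\label{fn:def}Condition (i) is their assortativity. In place of (ii), they ask for permutations $\pi_i$, with $\pi_i(i)=i$, such that $F_{i\to\pi_i(j+k)}\leq s^kF_{i\to\pi_i(j)}$ whenever $k\geq0$ and $j,j+k\neq i$. That implies (ii). It is slightly stronger, since it requires a factor $s^2$ at the step that skips position $i$.}

\begin{proposition}[Efficiency of exponential networks]\label{p:main}
Let $\mathbf F$ be exponential with base $s$, and let
\[
\alpha>\bar\alpha:=\frac{(N-1)^2\,\theta y}{\kappa}.
\]
Consider any state in which
\[
s\leq s^*:=1-\frac{\ell-\theta y}{N\theta y-S\ell+(1+L^*)(\ell-\theta y)}=1-\frac{D}{W(L^*+1)}.
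\]
Every payment equilibrium of $\alpha\mathbf F$ in that state liquidates exactly $L^*$ banks, so $\alpha\mathbf F$ is constrained efficient there.
\end{proposition}

\noindent This is DPY's Proposition~6, with the same $s^*$ and an explicit $\bar\alpha$. They also assume that $(S\ell-N\theta y)/(\ell-\theta y)$ is not an integer. That ensures $W(L^*)>0$, and hence $s^*>0$, so that some base qualifies; it has no other role. Since $\bar\alpha$ does not depend on the state, a single network is constrained efficient in all $2^N$ states if $s\leq s^*$ for each $S\in\{1,\ldots,N-1\}$. (If $S=0$ or $S=N$, then $L^*=S$ and every network is constrained efficient.)

The idea of the proof is as follows. Suppose that one bank is liquidated and another repays in full. Recovery rates then range from zero to one, so there is a wide gap between two of them. The banks above the gap owe those below exactly as much as they are owed by them, but repay a larger fraction of it. With high debts, the resulting outflow is more than they own. So if any bank is liquidated, all banks default, and the whole leftover $W(L)$ reaches the liquidated banks. The highest ranked of these gets at least a share $1-s$ of it. If more than $L^*$ banks were liquidated, that share would be enough to save it.

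The same reasoning bounds the loss when debts decay more slowly.

\begin{corollary}[Approximate efficiency]\label{c:approx}
Let $\mathbf F$ be exponential with any base $s$, and let $\alpha>\bar\alpha$. In every state and every payment equilibrium, $L<L^*+1/(1-s)$. In particular, $L\leq L^*+1$ if $s\leq1/2$.
\end{corollary}

\noindent The last statement is DPY's Proposition~7.

\section{Extensions}\label{s:ext}

Neither of the following results is needed for Proposition~\ref{p:main}. The first relaxes its condition on the base, and the second drops zero net positions.

\subsection{The Exact Condition on the Base}

The condition $s\leq s^*$ can be written as $(s+s^2+\cdots)D\leq W(L^*)$. Only the first $L^*$ terms of the series turn out to matter.

\begin{proposition}[Exact condition]\label{p:sharp}
Fix $S$ and $s\in(0,1)$.
\begin{enumerate}
\item[(i)] Suppose that $L^*=S$ or that
\begin{equation}\label{e:sharp}
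\big(s+s^2+\cdots+s^{L^*}\big)D\leq W(L^*),
\end{equation}
where an empty sum is zero. Then, for every exponential network $\mathbf F$ with base $s$ and every $\alpha>\bar\alpha$, $\alpha\mathbf F$ is constrained efficient in all states with $S$ shocks.
\item[(ii)] Otherwise, there are an exponential network $\mathbf F$ with base $s$ and a state with $S$ shocks in which $\alpha\mathbf F$ is not constrained efficient for any $\alpha>0$.
\end{enumerate}
\end{proposition}

\noindent Intuitively, delivering $D$ to the last bank saved can leak $sD$ to the next bank in the ranking, $s^2D$ to the one after, and so on through the $L^*$ banks that are given up. The planner's leftover must cover the leak.

\textbf{Example.} DPY illustrate their theorem with $N=3$, $\theta y=1$, $\ell=8/5$, $S=2$, and a network with base $1/2$. There $D=3/5$, $L^*=1$, and $W(L^*)=2/5$, so $s^*=2/5$. Their network thus lies outside the theorem, and they verify its efficiency by solving for the payments. Condition \eqref{e:sharp} reads $s\leq2/3$. Moreover, $L^*=0$ if $S\leq1$, and $L^*=S$ if $S=3$. So with these parameters and high debts, every exponential network with base at most $2/3$ is constrained efficient in all eight states, and no larger base has this property.

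\subsection{Non-zero Net Positions}

DPY note that their Lemma~7 holds without zero net positions if the network is strongly connected. No path argument is needed in that case either.

\begin{proposition}[Arbitrary net positions]\label{p:net}
Drop the assumption of zero net positions, and suppose instead that $F(\mathscr B)>0$ for every non-empty proper subset $\mathscr B$. Then Proposition~\ref{p:main}, Corollary~\ref{c:approx}, and Proposition~\ref{p:sharp}(i) hold with $\bar\alpha$ replaced by a finite threshold that depends only on $\mathbf F$ and $\theta y$.
\end{proposition}

\section{Conclusion}\label{s:conclusion}

The efficiency of exponential networks follows from conservation of liquidity across two cuts. One shows that the liquidated banks receive at most the planner's leftover. The other shows that, with high debts, they receive all of it. Geometric decay then concentrates the leftover on one bank, which limits how large it can be. The resulting condition on the base is exact for the class of exponential networks. The bound $\bar\alpha$ is only sufficient, and a particular network may need much less debt.

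\appendix

\section{Proofs}

\subsection{Proof of Lemma~\ref{l:planner} (Planner's solution)}

A healthy bank has $t_i\geq-\theta y$, so it is never liquidated. A shocked bank has $t_i\geq0$, and $t_i\geq D$ if it is saved. A plan with $L$ liquidations therefore satisfies $0\geq\sum_it_i\geq-W(L)$, so $L\geq L^*$. Conversely, $L^*\leq S$ because $W(S)\geq0$, and it is feasible to take $\theta y$ from each healthy bank and give $D$ to each of $S-L^*$ shocked banks. \qed

\subsection{Proof of Proposition~\ref{p:main} (Efficiency of exponential networks)}

Fix a payment equilibrium, and let $n_i:=R_{i\rightrightarrows}-R_{i\leftleftarrows}$ be B$_i$'s net payment. By \eqref{e:eq}, a liquidated bank is shocked and has $r_i=0$, while a survivor has $n_i\leq\theta y-\ell\sigma_i$, with equality if $r_i<1$. In either case $n_i\leq\theta y$. For any set $\mathscr B$ of banks, the payments within $\mathscr B$ cancel, so
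\begin{equation}\label{e:cut}
\sum_{i\in\mathscr B}n_i=\alpha\sum_{i\in\mathscr B}\sum_{j\notin\mathscr B}\big(r_iF_{i\to j}-r_jF_{j\to i}\big).
\end{equation}

\textbf{The cut around the survivors.} The survivors are the $N-S$ healthy banks and $S-L$ shocked ones. Taking $\mathscr B=\mathscr L^c$ in \eqref{e:cut} gives
\begin{equation}\label{e:budget}
W(L)=\sum_{i\notin\mathscr L}(\theta y-\ell\sigma_i)\ \geq\ \sum_{i\notin\mathscr L}n_i=\alpha\sum_{i\notin\mathscr L}r_i\sum_{j\in\mathscr L}F_{i\to j},
\end{equation}
with equality if no bank has $r_i=1$. The right-hand side is non-negative, so $L\geq L^*$. It remains to show that $L\leq L^*$, for which we may assume $L\geq1$.

\textbf{The cut at the widest gap.} Suppose some bank has $r_i=1$. Since a liquidated bank has recovery rate zero, the sorted list of the $N$ rates has consecutive entries $u>v$ with $u-v\geq1/(N-1)$. The set $\mathscr B:=\{i:r_i\geq u\}$ is non-empty and proper, and $r_j\leq v$ outside it. By \eqref{e:cut} and \eqref{e:balance},
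\[
(N-1)\theta y\ \geq\ \sum_{i\in\mathscr B}n_i\ \geq\ \alpha\big(uF(\mathscr B)-vF(\mathscr B^c)\big)=\alpha(u-v)F(\mathscr B)\ \geq\ \frac{\alpha\kappa}{N-1}.
\]
This contradicts $\alpha>\bar\alpha$. Hence \eqref{e:budget} holds with equality.

\textbf{The geometric sum.} Let B$_k$ be the highest-ranked liquidated bank. By Definition~\ref{d:exp}, the largest of a survivor B$_i$'s $L$ debts to $\mathscr L$ is $F_{i\to k}$, and these debts total at most $(1+s+\cdots+s^{L-1})F_{i\to k}$. Substitute this into \eqref{e:budget}. As B$_k$ is liquidated, $R_{k\leftleftarrows}<D$, so
\begin{equation}\label{e:key}
W(L)\ \leq\ \big(1+s+\cdots+s^{L-1}\big)R_{k\leftleftarrows}\ <\ \big(1+s+\cdots+s^{L-1}\big)D.
\end{equation}
For $s\leq s^*$, it follows that $W(L)<D/(1-s^*)=W(L^*+1)$, so $L\leq L^*$. \qed

\subsection{Proof of Corollary~\ref{c:approx} (Approximate efficiency)}

The claim is trivial if $L=0$. Otherwise \eqref{e:key} applies, since its derivation did not use $s\leq s^*$. Thus
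\[
(L-L^*)D=W(L)-W(L^*)\leq W(L)<\frac{D}{1-s}.
\]
For $s\leq1/2$, this gives $L-L^*<2$. \qed

\subsection{Proof of Proposition~\ref{p:sharp} (Exact condition)}

\textbf{Statement (i).} Suppose that $L>L^*$ in some equilibrium. Then $L^*<S$, since only shocked banks are liquidated. The sum $1+s+\cdots+s^{L-1}$ consists of $s,\ldots,s^{L^*}$ and $L-L^*$ other terms, each at most one. Subtracting $(L-L^*)D$ from both ends of \eqref{e:key} therefore gives $W(L^*)<(s+\cdots+s^{L^*})D$. So neither hypothesis of (i) holds.

\textbf{Statement (ii).} Here $1\leq L^*<S$, because \eqref{e:sharp} holds whenever $L^*=0$. Let $F_{i\to j}:=s^{i+j}$ for $i\neq j$. This network is symmetric, so its net positions are zero. It is exponential with base $s$, also in DPY's stricter sense (take every $\pi_i$ in footnote~\ref{fn:def} to be the identity). Shock the $S$ banks with the largest indices, and take any $\alpha>0$ and any equilibrium. Inequality \eqref{e:budget} and its consequence $L\geq L^*$ do not depend on the size of $\alpha$, so it suffices to rule out $L=L^*$.

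Suppose $L=L^*$, and let $k$ be the smallest index in $\mathscr L$. Every B$_j$ with $j>k$ is shocked and, since $r_k=0$, receives
\[
R_{j\leftleftarrows}=\alpha\sum_{i\neq j,k}r_is^{i+j}\leq R_{k\leftleftarrows}<D.
\]
So it is liquidated too, and $\mathscr L=\{m+1,\ldots,N\}$ for $m:=N-L^*$. Since $L^*<S$, the survivor B$_m$ is shocked, so $D\leq R_{m\leftleftarrows}=\alpha\sum_{i<m}r_is^{i+m}$. Keeping only the terms with $i<m$ on the right of \eqref{e:budget} gives
\[
W(L^*)\ \geq\ \alpha\sum_{i<m}r_is^{i+m}\big(s+\cdots+s^{L^*}\big)\ \geq\ \big(s+\cdots+s^{L^*}\big)D.
\]
That is \eqref{e:sharp}, which was assumed to fail. \qed

\subsection{Proof of Proposition~\ref{p:net} (Arbitrary net positions)}

Zero net positions and the bound on $\alpha$ were used only to show that the vector of equilibrium recovery rates lies outside the compact set
\[
K:=\big\{\mathbf r\in[0,1]^N:\ \min\nolimits_ir_i=0,\ \max\nolimits_ir_i=1\big\}.
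\]
For $\mathbf r\in K$, put $g_i(\mathbf r):=\sum_j(r_iF_{i\to j}-r_jF_{j\to i})$ and $\mathscr B:=\{i:r_i>0\}$. The set $\mathscr B$ is non-empty and proper, so
\[
\sum_{i\in\mathscr B}g_i(\mathbf r)=\sum_{i\in\mathscr B}\sum_{j\notin\mathscr B}r_iF_{i\to j}>0.
\]
The continuous function $\max_ig_i$ is therefore positive on $K$, and has a minimum $c>0$ there that depends only on $\mathbf F$. In equilibrium, $\alpha g_i(\mathbf r)=n_i\leq\theta y$ for all $i$. Hence $\mathbf r\notin K$ whenever $\alpha>\theta y/c$. \qed

\section{Notations}

\begin{center}
\small
\begin{tabular}{rl}
\toprule
Notation & Meaning\\
\midrule
$N,\ S,\ L$ & Numbers of banks, shocked banks, and liquidated banks\\
$\theta y,\ \ell,\ D$ & Pledgeable assets, size of the shock, and deficit $\ell-\theta y$\\
$\alpha F_{i\to j},\ R_{i\to j}$ & Debt and repayment from B$_i$ to B$_j$\\
$r_i,\ n_i$ & Recovery rate on B$_i$'s debt, and B$_i$'s net payment\\
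$F(\mathscr B),\ \kappa$ & Unscaled debt from $\mathscr B$ to its complement, and the minimum cut\\
$W(L),\ L^*$ & Planner's leftover liquidity and minimum number of liquidations\\
$s^*,\ \bar\alpha$ & Bounds on the base and the scale in Proposition~\ref{p:main}\\
\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{}

\bibitem[Acemoglu et~al.(2015)Acemoglu, Ozdaglar, and Tahbaz-Salehi]{AOT}
Acemoglu, D., A.~Ozdaglar, and A.~Tahbaz-Salehi (2015).
\newblock Systemic risk and stability in financial networks.
\newblock {\em American Economic Review\/}~{\em 105\/}(2), 564--608.

\bibitem[Alev et~al.(2017)Alev, Anari, Lau, and Oveis Gharan]{AALO}
Alev, V.~L., N.~Anari, L.~C. Lau, and S.~Oveis Gharan (2017).
\newblock Graph clustering using effective resistance.
\newblock arXiv:1711.06530.

\bibitem[Allen and Gale(2000)]{AG}
Allen, F. and D.~Gale (2000).
\newblock Financial contagion.
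\newblock {\em Journal of Political Economy\/}~{\em 108\/}(1), 1--33.

\bibitem[Benjamini and Kozma(2005)]{BK}
Benjamini, I. and G.~Kozma (2005).
\newblock A resistance bound via an isoperimetric inequality.
\newblock {\em Combinatorica\/}~{\em 25\/}(6), 645--650. arXiv:math/0212322.

\bibitem[Diamond(1993)]{Diamond}
Diamond, D.~W. (1993).
\newblock Seniority and maturity of debt contracts.
\newblock {\em Journal of Financial Economics\/}~{\em 33\/}(3), 341--368.

\bibitem[Donaldson and Piacentino(2018)]{Netting}
Donaldson, J.~R. and G.~Piacentino (2018).
\newblock Netting.
\newblock Working paper, Washington University in St.\ Louis.

\bibitem[Donaldson et~al.(2026)Donaldson, Piacentino, and Yu]{DPY}
Donaldson, J.~R., G.~Piacentino, and X.~Yu (2026).
\newblock Systemic risk in financial networks revisited: Debt dilution as a backdoor bail-in.
\newblock arXiv:2608.13979.

\bibitem[Eisenberg and Noe(2001)]{EN}
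Eisenberg, L. and T.~Noe (2001).
\newblock Systemic risk in financial systems.
\newblock {\em Management Science\/}~{\em 47\/}(2), 236--249.

\bibitem[Massai et~al.(2022)Massai, Como, and Fagnani]{MCF}
Massai, L., G.~Como, and F.~Fagnani (2022).
\newblock Equilibria and systemic risk in saturated networks.
\newblock {\em Mathematics of Operations Research\/}~{\em 47\/}(3). arXiv:1912.04815.

\bibitem[Stulz and Johnson(1985)]{SJ}
Stulz, R.~M. and H.~Johnson (1985).
\newblock An analysis of secured debt.
\newblock {\em Journal of Financial Economics\/}~{\em 14\/}(4), 501--521.

\end{thebibliography}

\end{document}
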